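\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proof}{\noindent\textbf{Proof.}\ \ }
\newcommand{\qed}{\nopagebreak\hfill$\Box$\medskip}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title{\bf A RAMIFIED CAUCHY PROBLEM\\ WITH A NATURAL BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the solution of a non characteristic linear Cauchy problem
whose data have a simple pole may have a natural boundary in every
neighborhood of the initial point. The same construction gives a
hyperbolic operator with polynomial coefficients whose fundamental
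solution is singular on an open set.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\textbf{Introduction}}

Let $P$ be a holomorphic differential operator near the origin of
$\CC^N$, let $Y$ be a non characteristic hypersurface through the origin,
and consider Cauchy data on $Y$ with poles along a hypersurface $T$ of
$Y$. The Cauchy-Kowalevskaya theorem gives a solution near
$Y\setminus T$, and by \cite{Pr} tempered data have tempered solutions,
locally on the subanalytic site. The neighborhoods so obtained shrink as
one approaches $T$. The ramified Cauchy problem, which goes back to Leray
\cite{Le}, asks what happens in a full neighborhood of a point of $T$.

The expected answer is that the solution continues along every path which
avoids an analytic hypersurface made of characteristics. This was proved
in \cite{Ha69} for simple characteristics and in \cite{HLW} for
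characteristics of constant multiplicity. It was extended to systems in
\cite{KS78} and became a theorem of microlocal sheaf theory in \cite{DS}.
For variable multiplicities there are results under involutivity
conditions (\cite{HN}, \cite{SVW}, \cite{Wa}) and for special non
involutive operators (see \cite{Ig} and its references). Natural
boundaries have been found in the \emph{global} Cauchy problem, by means
of Fatou-Bieberbach domains and of the modular function (see
\cite{Ha00}). To our knowledge, it was not known whether the local
problem always admits a thin singular locus.

We prove that it does not. Let
$$
P=\partial_a\bigl(\partial_b+G_b(a,b)\,\partial_y\bigr)-1,\qquad
G=4a^3b-6m\,a^2b^2+4ab^3-\gamma b^4,
$$
where $G_b=\partial G/\partial b$ and the real constants $m,\gamma$ are
specified in \S\ref{1.2}. Then the solution of
$$
Pu=0,\qquad u|_{a+b=0}=0,\qquad \partial_bu|_{a+b=0}=1/y
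$$
has as a natural boundary a real hypersurface of $\CC^3$ whose closure
contains the origin (Theorem \ref{main}). Hence the conclusion of Hamada's
theorem fails, whatever neighborhood of the origin one takes and whatever
analytic, or even pluripolar, closed set one removes. This boundary is
still made of characteristic hypersurfaces, but of a continuum of them.

There is a real counterpart. The operators $P$ and $\partial_bP$ are
equivalent to symmetric hyperbolic systems, and we prove that the forward
fundamental solution of $\partial_bP$ is nowhere $C^\infty$ on an open set
adherent to its source (Theorem \ref{real}). For constant coefficients the
singular support of such a fundamental solution lies in an algebraic
hypersurface \cite{ABG}. Infinitely many branching points of singularities
were exhibited in \cite{IK}; here the coefficients are polynomials and the
singularities fill an open set.

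The proof has three steps. As in \cite{Wa} and \cite{KTT}, we expand the
solution in iterated integrals, whose critical points are broken
bicharacteristics. For our operator the critical values form the orbit of
one point under a semigroup of maps of an interval, and we show that this
orbit is dense and has no repetitions. Finally, the iterated integrals are
homogeneous of different degrees, so their singularities cannot cancel in
the sum.\\

The paper is arranged in four sections.

\textbf{Section \ref{1}} collects three classical lemmas and gives the
expansion of the solutions.

\textbf{Section \ref{2}} studies the semigroup and its orbit.

\textbf{Section \ref{3}} identifies this orbit with singularities of the
iterated integrals, and continues the integrals to the complex domain.

\textbf{Section \ref{4}} contains the main theorems and their proofs.

\section{The Cauchy problem}\label{1}

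This section introduces the operator and the tools needed to study it. For
smooth and analytic wave front sets see \cite[\S 8.2 and \S 8.5]{Ho}.

\subsection{Notations and review}\label{1.1}

Let $D$ be a closed subset of $\R^n_s\times B$, where $B\subset\R_\beta$
is an open interval. Assume that $D$ is proper over $B$, and that near each
of its points it is defined by analytic inequalities $\ell_i\geq0$, where
the $\ell_i$ vanish at that point and the $d_s\ell_i$ are linearly
independent. The fibers $D_\beta$ are then compact manifolds with corners.
Let $\Phi$ be a real polynomial on $\R^n$.

\begin{df}
A point $s\in D_\beta$ is critical if the restriction of $\Phi$ to the
open face of $D_\beta$ containing $s$ is stationary at $s$. In this case
$\Phi(s)$ is called a critical value.
\end{df}

The interior of $D_\beta$ and its vertices are counted among the faces.

\begin{lem}\label{push}
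Let $k$ be a distribution on $\R$ which is analytic outside $0$, and
assume that $c_0$ is not a critical value of $\Phi$ on $D_{\beta_0}$. If
$\psi$ is analytic (resp.\ $C^\infty$), then the distribution
$\int_{D_\beta}k(\Phi(s)-c)\psi(s)\,ds$ is analytic (resp.\ $C^\infty$)
near $(\beta,c)=(\beta_0,c_0)$.
\end{lem}
\proof In the coordinates $(s,\beta,\Phi-c)$ the integrand is the tensor
product of $1_D\psi$ and $k$. Its wave front set therefore consists of
covectors $\lambda(d\Phi-dc)+\sum\lambda_id\ell_i$, with $\lambda=0$
unless $\Phi(s)=c$. Only the covectors without $ds$ component contribute
to the integral. If $\lambda=0$ such a covector is zero, and if
$\lambda\neq0$ then $s$ is a critical point with value $c$.\qed

The next statement is a consequence of a theorem of Hartogs.

\begin{lem}\label{hartogs}
Let $Z$ be a connected complex manifold, let $c_0\in\R$, and let $v$ be
holomorphic on $Z\times\{|c-c_0|<4\delta,\ \im c<0\}$. If $v$ extends
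holomorphically across one point of $Z\times\{c_0\}$, then it extends
across every such point.
\end{lem}
\proof Expand $v$ in powers of $c-(c_0-i\delta)$ and let $R(z)$ be the
Hartogs radius, i.e.\ the lower semicontinuous regularization of the
radius of convergence. The function $-\log R$ is plurisubharmonic or
identically $-\infty$. We have $R\geq\delta$, and $R(z)>\delta$ if and
only if $v$ extends across $(z,c_0)$. We conclude by the maximum
principle.\qed

\begin{lem}\label{smooth}
Let $M_n$ be measures on an open set $N\subset\R^d$ such that
$|M_n|(L)\leq C_L^{n+1}/n!$ for each compact $L\subset N$. If
$\sum a^nM_n$ is $C^\infty$ on $A\times N$ for some nonempty open interval
$A\subset(0,\infty)$, then every $M_n$ is $C^\infty$.
\end{lem}
\proof Let $\theta\in C_0^\infty(N)$ and set
$v(a,\xi)=\sum a^n\widehat{\theta M_n}(\xi)$. This function is entire in
$a$, and it is bounded on each disc uniformly in $\xi\in\R^d$. On a
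compact interval $A'\subset A$ it is $O(|\xi|^{-p})$ for all $p$. Apply
the two constants theorem on a large disc slit along $A'$. We get
$\omega>0$ such that $v=O(|\xi|^{-\omega p})$ for all $p$, uniformly on a
small circle centered at $a=0$. By Cauchy's formula each
$\widehat{\theta M_n}$ is rapidly decreasing.\qed

\subsection{The operator and its solutions}\label{1.2}

Fix $m$ with $1<m\leq251/250$, and set
\begin{gather*}
h=\sqrt{m^2-1},\qquad f(\rho)=\rho^3-3m\rho^2+3\rho,\\
c_\pm=f(m)\pm2h^3,\qquad I=(c_-,c_+).
\end{gather*}
We have $h<0.09$, and hence
\begin{equation}\label{num}
m-2h>0,\qquad (m+2h)^4<2,\qquad I\subset(0.98,\,1.01).
\end{equation}
Fix $\gamma\in I$ transcendental over $\Q(m)$. Set
\begin{gather*}
F(a,b)=4a^3b-6m\,a^2b^2+4ab^3,\qquad G(a,b)=F(a,b)-\gamma b^4,\\
X_1=\partial_a,\qquad X_2=\partial_b+G_b\,\partial_y,\qquad P=X_1X_2-1.
\end{gather*}
The hyperplane $Y=\{a+b=0\}$ is non characteristic for $P$. Let
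$T=Y\cap\{y=0\}$. We denote by $u$ the holomorphic solution, near
$Y\setminus T$, of
\begin{equation}\label{cauchy}
Pu=0,\qquad u|_Y=0,\qquad \partial_bu|_Y=1/y.
\end{equation}

On $\R^3$, taking $(v,X_2v)$ and $(v,X_2v,Pv)$ as unknowns turns $P$ and
$\partial_bP$ into first order systems with real diagonal principal part.
They are symmetric hyperbolic with respect to the time $a+b$. We denote by
$\mu$ the solution on $\{a+b>0\}$ of \eqref{cauchy} with $1/y$ replaced by
$\delta(y)$. We denote by $E$ the solution of
$\partial_bPE=\delta(a,b,y)$ which vanishes for $a+b<0$.

From now on $n$ is an odd positive integer. Given
$s=(s_0,\dots,s_{n-1})$ we put $s_n=a$, $s_{n+1}=b$ and
$$
\Phi_n(s)=-\gamma s_0^4+\sum_{j=1}^n(-1)^{j-1}F(s_j,s_{j-1}).
$$
Since $F$ is symmetric,
\begin{equation}\label{tele}
G(a,b)-\Phi_n=\sum_{j\ \mathrm{odd},\ j\leq n}
\bigl(G(s_j,s_{j+1})-G(s_j,s_{j-1})\bigr).
\end{equation}
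Set $\tau_j=s_{j+1}-s_{j-1}$ for $1\leq j\leq n$, and
\begin{align*}
\Delta_n(a,b)&=\{s_0+s_1\geq0,\ \ \tau_1,\dots,\tau_n\geq0\}
&&(a+b>0),\\
\Delta'_n(a,b)&=\{s_0\geq0,\ s_1\geq0,\ \ \tau_1,\dots,\tau_n\geq0\}
&&(a,b>0).
\end{align*}
The first set is a simplex of volume $(a+b)^n/n!$. Its barycentric
coordinates are $\tau_0:=s_0+s_1,\tau_1,\dots,\tau_n$, with sum $a+b$. The
second set is contained in the first one and is a product of two
simplices. Their barycentric coordinates are
$\tau_0:=s_1,\tau_2,\dots,\tau_{n-1}$, with sum $a$, and
$s_0,\tau_1,\tau_3,\dots,\tau_n$, with sum $b$. For complex $a,b$ we define
the chain $\Delta_n(a,b)$ by $\tau=(a+b)\theta$, where $\theta$ runs over
the standard simplex.

\begin{prop}\label{series}
There is $C>0$ such that on
$\Omega_0=\{|y|>C|a+b|(|a|+|b|)^3\}$ we have the normally convergent
expansion
$$
u=\sum_{n}\int_{\Delta_n(a,b)}\frac{ds}{y-G(a,b)+\Phi_n(s)}.
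$$
Moreover
$$
\mu=\sum_n\int_{\Delta_n(a,b)}\delta(y-G+\Phi_n)\,ds,\qquad
E=\sum_n\int_{\Delta'_n(a,b)}\delta(y-G+\Phi_n)\,ds,
$$
where the last sum is extended by $0$ outside $\{a,b>0\}$.
\end{prop}
\proof The operators
$$
V_1v=\int_{-b}^av(t,b,y)\,dt,\qquad
V_2v=\int_{-a}^bv\bigl(a,t,y-G(a,b)+G(a,t)\bigr)\,dt
$$
satisfy $X_iV_iv=v$ and $V_iv|_Y=0$. Thus a solution of
$u=V_2(1/y+V_1u)$ solves \eqref{cauchy}. By induction, the term of index
$n=2k-1$ of the first series is $(V_2V_1)^{k-1}V_2(1/y)$. On
$\Delta_n(a,b)$ the variable $s_j$ lies on the segment $[-a,b]$ if $j$ is
even and on $[-b,a]$ if $j$ is odd, and $\sum|\tau_j|=|a+b|$. Hence
\eqref{tele} gives $|G-\Phi_n|\leq C|a+b|(|a|+|b|)^3$ with $C$ independent
of $n$, and the series converges on $\Omega_0$.

The same computation applies to $\mu$, with convergence in the sense of
measures. For $E$, let $V'_1,V'_2$ be defined as $V_1,V_2$ with lower
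limits $0$, acting on measures supported by $\{a,b\geq0\}$. The third
series solves $E=V'_2(1_{\{a,b>0\}}\delta(y)+V'_1E)$. Therefore
$PE=\delta(a)1_{\{b>0\}}\delta(y)$ and $\partial_bPE=\delta(a,b,y)$.\qed

On $\{a\neq0\}$ we shall use the coordinates
$$
a,\qquad \beta=b/a,\qquad c=(G(a,b)-y)/a^4.
$$
In what follows $\Phi_n$ is taken with $s_n=1$. By homogeneity
\begin{equation}\label{homu}
u=\sum_na^{n-4}U_n(\beta,c),\qquad
U_n(\beta,c)=\int_{\Delta_n(1,\beta)}\frac{ds}{\Phi_n(s)-c}.
\end{equation}
Let $D_n(\beta)$ denote either $\Delta_n(1,\beta)$ or
$\Delta'_n(1,\beta)$. According to this choice, $\mu$ or $E$ is equal for
$a,\beta>0$ to
\begin{equation}\label{hommu}
\sum_na^{n-4}M_n(\beta,c),\qquad
M_n(\beta,c)=\int_{D_n(\beta)}\delta(\Phi_n(s)-c)\,ds.
\end{equation}

\section{A semigroup of maps of an interval}\label{2}

This section studies the maps which govern the critical points of
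$\Phi_n$. They come from the covering correspondence of a cubic polynomial
followed by an involution, as do the correspondences of \cite{BP}. The
density proof uses the covering argument for self-similar sets of
\cite{Hu}.

\subsection{The generators}\label{2.1}

Set $r=m+h$, so that $1/r=m-h$. We have $f(m+x)=f(m)+x^3-3h^2x$. Hence
$f$ decreases from $c_+$ to $c_-$ on $[1/r,r]$ and increases elsewhere.
Moreover
\begin{equation}\label{two}
f(\rho)=f(\rho')\ \text{with real}\ \rho\neq\rho'
\ \Longrightarrow\ \rho,\rho'\in[m-2h,m+2h].
\end{equation}
For $c\in I$ the equation $f(\rho)=c$ has three simple roots
$$
m-2h<\varrho_1(c)<1/r<\varrho_2(c)<r<\varrho_3(c)<m+2h.
$$
They are analytic on $I$ and continuous on $\overline I$. For $i=2,3$ set
$g_i(c)=f(1/\varrho_i(c))$. Since $f'(1/\rho)=\rho^{-2}f'(\rho)$, we have
\begin{equation}\label{der}
g_i'(c)=-\varrho_i(c)^{-4}.
\end{equation}
The inversion $\rho\mapsto1/\rho$ preserves $(1/r,r)$. It sends
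$(r,m+2h]$ into $(m-2h,1/r)$, because $(m+2h)(m-2h)=1-3h^2<1$. Hence $g_2$
and $g_3$ map $I$ into $I$, and
\begin{equation}\label{inv}
1/\varrho_2(c)=\varrho_2(g_2(c)),\qquad
1/\varrho_3(c)=\varrho_1(g_3(c)).
\end{equation}
The map $g_2$ is a decreasing bijection of $\overline I$, and it fixes
$f(1)$. The map $g_3$ is a decreasing bijection from $\overline I$ onto
$J=[c_*,c_+]$, where $c_*=g_3(c_+)\in I$, and it is analytic at $c_+$.

\begin{df}
A word $w=(i_1,\dots,i_l)$ in the letters $2,3$ is admissible if no two
consecutive letters are both equal to $2$. We set $|w|=l$,
$g_w=g_{i_l}\circ\dots\circ g_{i_1}$ and $c_w=g_w(\gamma)$.
\end{df}

\subsection{The orbit}\label{2.2}

\begin{prop}\label{dense}
The points $c_w$, with $w$ admissible of odd length, are dense in $I$.
\end{prop}
\proof (i) By \eqref{num} and \eqref{der} we have $|g_3'|>1/2$. So $J$
contains the midpoint $f(m)$ of $I$, and $c_*<f(m)<f(1)$. It follows that
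$g_2(c_*)>f(1)>c_*$. As $g_2(J)=[c_-,g_2(c_*)]$, we get
\begin{equation}\label{cover}
\overline I=J\cup g_2(J).
\end{equation}
Put $A=g_3$ and $B=g_3\circ g_2$. Applying $g_3$ to \eqref{cover} gives
$J=A(J)\cup B(J)$.

(ii) Since $\varrho_3>r$ and $\varrho_2>1/r$, we have $|A'|<1$ and
$|B'|<1$ on $I$. Let $\varepsilon>0$. By compactness there is $\lambda<1$
such that $A$ and $B$ multiply by at most $\lambda$ the length of any
subinterval of $\overline I$ of length $\geq\varepsilon$. Thus, for $p$
large, every composition of $p$ maps chosen among $A,B$ sends
$\overline I$ to an interval of length $<\varepsilon$.

(iii) Let $c\in J$. By (i), $c$ lies in the image of such a composition.
This composition is $g_w$, where $w$ is admissible and ends with $3$. Let
$w'$ be $w$ preceded by the letter $3$. Both $c_w$ and $c_{w'}$ are within
$\varepsilon$ of $c$, and $|w'|=|w|+1$. So the values of the admissible
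words ending with $3$, with length of a prescribed parity, are dense in
$J$. These words remain admissible when the letter $2$ is appended, and we
conclude by \eqref{cover}.\qed

\begin{prop}\label{free}
If $w\neq w'$ are admissible, then $c_w\neq c_{w'}$.
\end{prop}
\proof (i) Suppose that $w$ is empty or begins with $3$. Then $g_w$ is
analytic at $c_+$ with nonzero derivative. In the second case
$g_w(c_+)\in I$, so that $g_w$ is not the identity.

(ii) Suppose that $w$ begins with $2$. Write $w$ as a maximal alternating
word $(2,3,2,\dots)$, of length $q\geq1$, followed by a word $v$. Either
$v$ is empty, or $q$ is even and $v$ begins with $3$. Let $x_0=c_+-t$ with
$t>0$ small, and $x_j=g_{i_j}(x_{j-1})$ for $1\leq j\leq q$. By
\eqref{der}, the distance from $x_j$ to $c_+$ (for $j$ even) or to $c_-$
(for $j$ odd) is comparable to $t$. The critical points of $f$ are non
degenerate, so $\varrho_2(c_+-t)-1/r$ and $\varrho_3(c_-+t)-r$ are
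positive and comparable to $\sqrt t$. Hence each $\varrho_{i_j}(x_{j-1})$
exceeds its limit at $t=0$ by a quantity comparable to $\sqrt t$. In
$$
\log|g_w'(x_0)|=-4\sum_{j=1}^q\log\varrho_{i_j}(x_{j-1})+\log|g'_v(x_q)|
$$
the last term is a constant plus $O(t)$, by (i). Therefore $\log|g_w'|$ is
not Lipschitz at $c_+$.

(iii) Suppose that $g_w=g_{w'}$ on $I$. The $g_i$ are analytic and open,
so the equality persists after deleting the common initial letters of $w$
and $w'$. This contradicts (i) and (ii). Hence $g_w-g_{w'}$ is a nonzero
analytic function on $I$. It is semialgebraic over $\Q(m)$, so its zeros
are finite in number and algebraic over $\Q(m)$. Thus $\gamma$ is not one
of them.\qed

\section{Singularities of the iterated integrals}\label{3}

This section shows that $M_n$ and $U_n$ are singular at $c=c_w$ when
$|w|=n$, with finitely many exceptional words. It then continues all the
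$U_n$ to a common domain whose boundary contains these singularities.

\subsection{Critical points}\label{3.1}

Set $\varphi(p,q)=p^3-3mp^2q+3pq^2=q^3f(p/q)$, so that
$\partial_qF(p,q)=4\varphi(p,q)$. Since $9m^2<12$, we have
$\varphi(p,q)>0$ for $p>0$ and $q\in\R$. The equations
$\partial\Phi_n/\partial s_j=0$ read
\begin{align}
\varphi(s_1,s_0)&=\gamma s_0^3&&(j=0),\label{e0}\\
\varphi(s_{j+1},s_j)&=\varphi(s_{j-1},s_j)&&(1\leq j\leq n-1).\label{ej}
\end{align}
Where all the $s_j$ are positive, the ratios $\rho_j=s_j/s_{j-1}$
$(1\leq j\leq n)$ are coordinates. Up to nonvanishing factors the
equations become
\begin{equation}\label{ratios}
f(\rho_1)=\gamma,\qquad f(\rho_{j+1})=f(1/\rho_j)\quad(1\leq j\leq n-1),
\end{equation}
and for $1\leq j\leq n-1$ the condition $\tau_j>0$ means
$\rho_{j+1}>1/\rho_j$.

Let $w=(i_1,\dots,i_n)$ be admissible. We define the point $s_w$ by
$$
\rho_j=\varrho_{i_j}\bigl(c_{(i_1,\dots,i_{j-1})}\bigr),\qquad
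1\leq j\leq n.
$$

\begin{lem}\label{morse}
Let $\beta>m+2h$. Then $s_w$ is a non degenerate critical point of
$\Phi_n$ in the interior of $D_n(\beta)$, and $\Phi_n(s_w)=c_w$.
\end{lem}
\proof Equations \eqref{ratios} hold by definition. By \eqref{inv} and
admissibility $\rho_{j+1}>1/\rho_j$, and $s_{n-1}=1/\rho_n<r<\beta$. So
$s_w$ is an interior point. The Jacobian matrix of \eqref{ratios} is
triangular with diagonal entries $f'(\rho_j)\neq0$, which proves that
$s_w$ is non degenerate. Finally $\Phi_n$ is homogeneous of degree $4$ in
$(s_0,\dots,s_n)$, and Euler's identity gives
$\Phi_n(s_w)=\varphi(s_{n-1},1)=f(1/\rho_n)=c_w$.\qed

Let $Z(\beta)$ be the set of critical values of $\Phi_1$ on $D_1(\beta)$
and of $\Phi_3$ on $D_3(\beta)$. It is finite, because a polynomial has
finitely many critical values on each face.

\begin{prop}\label{crit}
Let $\beta>m+2h$ and let $w$ be admissible, with $|w|=n$ and
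$c_w\notin Z(\beta)$. Then $s_w$ is the only critical point of $\Phi_n$ on
$D_n(\beta)$ with value $c_w$.
\end{prop}
\proof (i) Let $s$ be a critical point on $D_n(\beta)$ with $\tau_j=0$ for
some $1\leq j\leq n-1$. On the facet $\{s_{j-1}=s_{j+1}\}$ the two terms
of $\Phi_n$ containing $s_j$ cancel. Hence $\Phi_n=\Phi_{n-2}\circ\pi$ on
this facet, where $\pi$ deletes $s_{j-1}$ and $s_j$. In barycentric
coordinates $\pi$ replaces $(\tau_{j-1},0,\tau_{j+1})$ by
$\tau_{j-1}+\tau_{j+1}$. So it maps each open face affinely onto an open
face of $D_{n-2}(\beta)$, and $\pi(s)$ is a critical point with the same
value.

(ii) Let $n\geq5$ and let $s$ be a critical point with
$\tau_1,\dots,\tau_{n-1}>0$. We show that $s$ is an interior point.

For $2\leq j\leq n-2$ the variable $s_j$ is free on the face of $s$, so
\eqref{ej} holds. Since $s_{j-1}\neq s_{j+1}$ and $\varphi(p,0)=p^3$, we
have $s_j\neq0$. By \eqref{two} both ratios $s_{j\pm1}/s_j$ lie in
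$[m-2h,m+2h]$. As $s_{j-1}+s_j\geq s_0+s_1\geq0$, the numbers
$s_{j-1},s_j,s_{j+1}$ are positive. In particular
$$
s_{n-1}\leq(m+2h)s_{n-2}\leq m+2h<\beta,
$$
that is, $\tau_n>0$.

If $s$ were a boundary point, its face would then be
$\{s_0=-\kappa s_1\}$, with $\kappa=1$ for $\Delta_n$ and $\kappa=0$ for
$\Delta'_n$. The derivative of $\Phi_n$ with respect to $s_1$ along this
face is
$$
-4\kappa(8+6m+\gamma)s_1^3-4\varphi(s_2,s_1)<0,
$$
which is a contradiction.

(iii) In the situation of (ii) all the equations \eqref{e0}, \eqref{ej}
hold, and the one with $j=1$ gives $s_0>0$ as before. So \eqref{ratios}
holds, with $\rho_{j+1}>1/\rho_j$. We cannot have
$\rho_1=\varrho_1(\gamma)$, for then $1/\rho_1>r$, while $f$ is increasing
on $(r,\infty)$. Thus $\rho_1$ is $\varrho_2(\gamma)$ or
$\varrho_3(\gamma)$. By \eqref{inv}, a root of type $2$ can only be
followed by a root of type $3$, and a root of type $3$ by a root of type
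$2$ or $3$. Hence $s=s_v$ for an admissible word $v$.

(iv) Now let $s$ be a critical point with value $c_w$, and apply (i) as
many times as possible. Since $c_w\notin Z(\beta)$, we stop in a dimension
$n'\geq5$. By (ii) and (iii) we stop at a point $s_v$ with $|v|=n'$ and
$c_v=c_w$. Proposition \ref{free} gives $v=w$. So $n'=n$ and $s=s_w$.\qed

\begin{cor}\label{local}
Let $\beta_0>m+2h$ and let $w$ be admissible, with $|w|=n$ and
$c_w\notin Z(\beta_0)$.
\begin{itemize}
\item[(i)] The measure $M_n$ is not $C^\infty$ near $(\beta_0,c_w)$.
\item[(ii)] Let $D_n=\Delta_n$. For $(\beta,c)$ near $(\beta_0,c_w)$, with
$\beta$ real and $\im c<0$, we have
\begin{equation}\label{split}
U_n(\beta,c)=H(c)+R(\beta,c).
\end{equation}
Here $R$ is holomorphic in a complex neighborhood of $(\beta_0,c_w)$,
while $H$ is holomorphic for $\im c<0$ and does not extend across $c_w$.
\end{itemize}
\end{cor}
\proof Choose analytic coordinates $x$ centered at $s_w$ in which
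$\Phi_n=c_w+\sum\pm x_i^2$. Let $L=\{|x|\leq\eta\}$ be a small ball,
contained in the interior of $D_n(\beta)$ for $\beta$ near $\beta_0$. The
critical values of $\Phi_n$ on $\partial L$ are among $c_w\pm\eta^2$. By
Proposition \ref{crit}, $c_w$ is not a critical value on the complement of
the interior of $L$ in $D_n(\beta_0)$. Lemma \ref{push}, with
$k(t)=\delta(t)$ or $k(t)=(t+i0)^{-1}$, shows that this complement
contributes to $M_n(\beta,c)$ and to $U_n(\beta,c-i0)$ a function which is
analytic near $(\beta_0,c_w)$.

The contribution of $L$ to $M_n$ is the positive measure
$\nu=(\Phi_n)_*(1_L\,ds)$, which does not depend on $\beta$. Let $\psi$ be
a test function supported in the interior of $L$ and equal to $1$ near
$s_w$. By Lemma \ref{push} the measure $\nu_0=(\Phi_n)_*(\psi\,ds)$ is
smooth outside $c_w$. The same lemma, applied on a spherical shell, shows
that $\nu-\nu_0$ is smooth near $c_w$. By stationary phase
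$|\widehat{\nu_0}(\lambda)|\sim C|\lambda|^{-n/2}$ with $C>0$. Hence
$\nu_0$ and $\nu$ are not smooth at $c_w$. This proves (i).

Put $H(c)=\int(t-c)^{-1}d\nu(t)$. The boundary value of $U_n-H$ is
analytic near $(\beta_0,c_w)$. Let $R$ be its holomorphic extension. Then
\eqref{split} holds, since a holomorphic function of $c$ is determined by
its boundary value. Finally $\nu=-\pi^{-1}\im H(\cdot-i0)$, so $H$ does
not extend across $c_w$.\qed

\subsection{Continuation to the complex domain}\label{3.2}

For $\varepsilon>0$ set
\begin{gather*}
S=\{\beta\in\CC;\ 0<|\beta-2|<\varepsilon,\
\pi/4<\arg(\beta-2)<3\pi/4\},\\
W=\{c\in\CC;\ \im c<0,\ |c|>1/2\}.
\end{gather*}

\begin{prop}\label{sector}
If $\varepsilon$ is small enough, then for every $n=2k-1$ the function
$U_n$, defined at first for $|c|$ large, extends holomorphically to
$S\times W$, and
\begin{equation}\label{bound}
|U_n(\beta,c)|\leq\frac{C^k}{(k-1)!}\Bigl(1+\frac1{|\im c|}\Bigr)
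\end{equation}
with $C$ independent of $n$. For fixed $n$ and $c\in W$, this extension
is also holomorphic near $\beta=2$, and there it is given for real
$\beta\geq2$ by the integral in \eqref{homu}.
\end{prop}
\proof We have $G_{ab}(p,q)=12(p^2-2mpq+q^2)$, and \eqref{tele} can be
written
\begin{equation}\label{flux}
\Phi_n=G(1,s_0)+\sum_{j\ \mathrm{odd},\ j\leq n}\
\int_{s_{j-1}}^{s_{j+1}}\!\!\int_{s_j}^1G_{ab}(p,q)\,dp\,dq.
\end{equation}
For $-2\leq p\leq1$ we have $G_{ab}(p,2)\geq12(5-4m)>0$. We choose
$\varepsilon$ so that $|\arg G_{ab}(p,q)|<\pi/4$ for these $p$ and for
$|q-2|<\varepsilon$.

Let $\beta>2$ be real. Cut $\Delta_n(1,\beta)$ into $k+1$ pieces, according
to the number $l$ of the variables $s_0\leq s_2\leq\dots\leq s_{n-1}$ which
are smaller than $2$. On each piece write the remaining even variables as
$s_j=2+(\beta-2)\theta_j$, with $\theta_j\in[0,1]$ increasing in $j$. If
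$l=0$, write also the odd variables as $s_j=1-(1+s_0)\theta_j$, with
$\theta_j\in[0,1]$ decreasing in $j$. Each piece is then parametrized by a
compact polytope independent of $\beta$, and $\Phi_n$ and the Jacobian are
polynomials in $\beta$. We may therefore let $\beta$ be complex, with
$|\beta-2|<\varepsilon$.

All the variables are bounded and the $k-1$ odd ones are ordered. So the
total mass of the pieces is at most $C^k/(k-1)!$. By \eqref{tele},
$\Phi_n$ is bounded on them uniformly in $n$. Hence, for $|c|$ larger than
a constant independent of $n$, the sum of the $k+1$ integrals is
holomorphic in $|\beta-2|<\varepsilon$. It equals $U_n$ there, because it
does so for real $\beta>2$. It remains to bound the denominators on
$S\times W$.

Let $l\geq1$. Then $s_0$ is real, and the odd variables are real and lie
in $[-2,1]$. By \eqref{flux}, $\Phi_n$ is the sum of a real number and of
$$
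(\beta-2)\int_0^1\!\!\int_{p(\theta)}^1
G_{ab}\bigl(p,2+(\beta-2)\theta\bigr)\,dp\,d\theta,
$$
where $p(\theta)$ is a step function with values in $[-2,1]$. For
$\beta\in S$ this gives $\im\Phi_n\geq0$, so $|\Phi_n-c|\geq|\im c|$.

Let $l=0$. By \eqref{tele} we have $\Phi_n=G(1,2)+O(\varepsilon)$,
uniformly in $n$. By \eqref{num}, $|G(1,2)|=|40-24m-16\gamma|<1/3$. For
$\varepsilon$ small we get $|\Phi_n|\leq2/5$, so $|\Phi_n-c|\geq1/10$.

This gives the extension and \eqref{bound}. The last assertion holds
because, for $\beta=2$, the function $\Phi_n$ is real on each of the
compact polytopes.\qed

\section{The natural boundary theorem}\label{4}

This section passes from the terms of the series to their sums. The
constants $m,\gamma$, the operator $P$ and the solutions $u,\mu,E$ are
those of \S\ref{1.2}.

\subsection{Statement of the theorems}\label{4.1}

In the coordinates $a$, $\beta=b/a$, $c=(G(a,b)-y)/a^4$, set
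$$
\Omega=\{a\neq0,\ \beta\in S,\ c\in W\},\qquad
\Sigma=\{a\neq0,\ \beta\in S,\ c\in I\}.
$$
Then $\Omega$ is a connected semialgebraic open subset of $\CC^3$, and
$\Sigma$ is a real analytic hypersurface contained in its boundary. Both
are invariant under $(a,b,y)\mapsto(ta,tb,t^4y)$, $t\in\CC^\times$, so
they meet every neighborhood of the origin. For $C_0$ large, the set
$\Omega_1=\Omega\cap\{|c|>C_0\}$ is contained in the domain $\Omega_0$ of
Proposition \ref{series}.

\begin{teo}\label{main}
The solution $u$ of the Cauchy problem \eqref{cauchy} extends
holomorphically from $\Omega_1$ to $\Omega$, and for $|a|\leq1$ it
satisfies
$$
|u|\leq C|a|^{-3}(1+|\im c|^{-1}).
$$
This extension cannot be continued holomorphically across any point of
$\Sigma$.
\end{teo}

\begin{cor}\label{thin}
Let $V$ be an open neighborhood of the origin of $\CC^3$, and let $K$ be a
closed subset of $V$ whose five dimensional Hausdorff measure is zero.
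Then there is a path in $V\setminus K$, starting in $\Omega_0$, along
which $u$ has no analytic continuation.
\end{cor}

This applies when $K$ is an analytic hypersurface, a closed subanalytic
set of real codimension at least two, or a closed pluripolar set.

\begin{oss}
The operator $P+\partial_x\partial_y$ on $\CC^4$ has as principal symbol a
non degenerate quadratic form, and $Y\times\CC_x$ is non characteristic
for it. The solution with the data of \eqref{cauchy} is the function $u$,
independent of $x$. So natural boundaries occur even when the
characteristic variety is smooth outside the zero section.
\end{oss}

\begin{teo}\label{real}
The $C^\infty$ singular support of $\mu$, and that of the forward
fundamental solution $E$ of $\partial_bP$, contain the open set
$$
\{(a,b,y)\in\R^3;\ a>0,\ b>(m+2h)a,\ c_-a^4<G(a,b)-y<c_+a^4\}.
$$
\end{teo}

\subsection{Proof of the theorems}\label{4.2}

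\noindent\textbf{Proof of Theorem \ref{main}.}\ \ By Proposition
\ref{sector} the series $a^4u=\sum a^nU_n$ converges normally on
$\CC\times S\times W$. This gives the extension and the estimate.

Suppose that $u$ extends across a point $(a_0,\beta_0,c_0)$ of $\Sigma$.
Then it extends across $(a_0,\beta_0,c)$ for all real $c$ near $c_0$. By
Proposition \ref{dense} we may take $c=c_w\notin Z(2)$, with $w$
admissible of odd length $n$. Apply Lemma \ref{hartogs} to $a^4u$, with
parameter space $\CC\times S$. We find that $a^4u$ extends across
$(0,\beta,c_w)$ for every $\beta\in S$. Its Taylor coefficient $U_n$
therefore extends across $(\beta,c_w)$ for every $\beta\in S$.

Since $2>m+2h$, Corollary \ref{local} (ii) applies at $(2,c_w)$. By the
last assertion of Proposition \ref{sector} and analytic continuation in
$\beta$, the identity \eqref{split} holds for $\beta\in S$ near $2$ and
for $c\in W$ near $c_w$. Fix such a $\beta$. Then
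$H=U_n(\beta,\cdot)-R(\beta,\cdot)$ extends across $c_w$, a
contradiction.\qed

\noindent\textbf{Proof of Corollary \ref{thin}.}\ \ For $\eta$ small, the
connected open set $\Omega'=\Omega\cap\{|a|<\eta,\ |c|<C_0+2\}$ is
relatively compact in $V$. A closed set of zero five dimensional measure
does not disconnect a domain of $\R^6$, so $\Omega'\setminus K$ is
connected. It meets $\Omega_1$. The set $\Sigma\cap\{|a|<\eta\}$ has
positive five dimensional measure, so it contains a point $z\notin K$.
Join a point of $\Omega_1$ to $z$ by a path which lies in
$\Omega'\setminus K$ except for its endpoint. Near $z$ the set $\Omega$ is
one side of $\Sigma$. Hence a continuation along this path would extend
$u|_\Omega$ across $z$, contrary to Theorem \ref{main}.\qed

\noindent\textbf{Proof of Theorem \ref{real}.}\ \ Suppose that $\mu$ or
$E$ is $C^\infty$ near a point of this set. By \eqref{hommu}, the sum
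$\sum a^nM_n$ is then $C^\infty$ on $A\times N$, where
$A\subset(0,\infty)$ is an open interval and $N$ is a nonempty open subset
of $\{\beta>m+2h,\ c\in I\}$. The measure $M_n(\beta,\cdot)$ has mass at
most $(1+\beta)^n/n!$. So every $M_n$ is $C^\infty$ on $N$, by Lemma
\ref{smooth}.

Fix $\beta_0$ in the projection of $N$. Since $Z(\beta_0)$ is finite,
Proposition \ref{dense} gives an admissible word $w$ of odd length with
$(\beta_0,c_w)\in N$ and $c_w\notin Z(\beta_0)$. This contradicts
Corollary \ref{local} (i).\qed

\addcontentsline{toc}{section}{\textbf{References}}
\begin{thebibliography}{99}

\bibitem{ABG} M.~F. Atiyah, R. Bott, L. G{\aa}rding, \emph{Lacunas for
hyperbolic differential operators with constant coefficients I}, Acta
Math. 124 (1970).

\bibitem{BP} S. Bullett, C. Penrose, \emph{Mating quadratic maps with the
modular group}, Invent. Math. 115 (1994).

\bibitem{DS} A. D'Agnolo, P. Schapira, \emph{An inverse image theorem for
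sheaves with applications to the Cauchy problem}, Duke Math. J. 64 (1991).

\bibitem{Ha69} Y. Hamada, \emph{The singularities of the solutions of the
Cauchy problem}, Publ. RIMS 5 (1969).

\bibitem{Ha00} Y. Hamada, \emph{Une remarque sur le probl\`eme de Cauchy
pour l'op\'erateur diff\'erentiel de partie principale \`a coefficients
polynomiaux}, Tohoku Math. J. 52 (2000).

\bibitem{HLW} Y. Hamada, J. Leray, C. Wagschal, \emph{Syst\`emes
d'\'equations aux d\'eriv\'ees partielles \`a caract\'eristiques
multiples: probl\`eme de Cauchy ramifi\'e; hyperbolicit\'e partielle},
J. Math. Pures Appl. 55 (1976).

\bibitem{HN} Y. Hamada, G. Nakamura, \emph{On the singularities of the
solution of the Cauchy problem for the operator with non uniform multiple
characteristics}, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977).

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial
differential operators I}, Grundlehren 256, Springer (1983).

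\bibitem{Hu} J. Hutchinson, \emph{Fractals and self similarity}, Indiana
Univ. Math. J. 30 (1981).

\bibitem{IK} W. Ichinose, H. Kumano-go, \emph{On the propagation of
singularities with infinitely many branching points for a hyperbolic
equation of second order}, Comm. Partial Differential Equations 6 (1981).

\bibitem{Ig} K. Igari, \emph{Propagation of singularities in the ramified
Cauchy problem for a class of operators with non-involutive multiple
characteristics}, Publ. RIMS 35 (1999).

\bibitem{KS78} M. Kashiwara, P. Schapira, \emph{Probl\`eme de Cauchy pour
les syst\`emes microdiff\'erentiels dans le domaine complexe}, Invent.
Math. 46 (1978).

\bibitem{KTT} H. Kumano-go, K. Taniguchi, Y. Tozaki, \emph{Multi-products
of phase functions for Fourier integral operators with an application},
Comm. Partial Differential Equations 3 (1978).

\bibitem{Le} J. Leray, \emph{Uniformisation de la solution du probl\`eme
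lin\'eaire analytique de Cauchy pr\`es de la vari\'et\'e qui porte les
donn\'ees de Cauchy (Probl\`eme de Cauchy I)}, Bull. Soc. Math. France 85
(1957).

\bibitem{Pr} L. Prelli, \emph{Cauchy-Kowaleskaya-Kashiwara theorem with
growth conditions}, arXiv preprint (2008).

\bibitem{SVW} D. Schiltz, J. Vaillant, C. Wagschal, \emph{Probl\`eme de
Cauchy ramifi\'e: racine caract\'eristique double ou triple en
involution}, J. Math. Pures Appl. 61 (1982).

\bibitem{Wa} C. Wagschal, \emph{Probl\`eme de Cauchy ramifi\'e, \`a
caract\'eristiques multiples, holomorphes de multiplicit\'e variable},
J. Math. Pures Appl. 62 (1983).

\end{thebibliography}

\end{document}
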